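\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gon}{\operatorname{gon}_\Q}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{Quartic points on intermediate modular curves via the cusps $0$ and $\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derickx and Orli\'c classified the intermediate modular curves $X_\Delta(N)$ with infinitely many quartic points over $\Q$. We give a short proof of their theorem. The main step is to show, by comparing two cusps, that every morphism over $\Q$ from $X_\Delta(N)$ to an elliptic curve of positive rank factors through $X_0(N)$.
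\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve over $\Q$. The degree of a point $P\in C$ is $[\Q(P):\Q]$, and the $\Q$-gonality $\gon C$ is the least degree of a nonconstant function in $\Q(C)$. By Faltings' theorem, a curve with infinitely many points of degree $1$ is $\PP^1$ or an elliptic curve of positive rank. Covers of these curves are the basic examples with infinitely many points of a higher degree $d$. Harris and Silverman \cite{HaSi} studied the converse for $d=2$, and Kadets and Vogt \cite{KV} studied it for all $d$ when the genus is large.

We are concerned with the case $d=4$ for modular curves. To a group $\{\pm1\}\subseteq\Delta\subseteq(\Z/N\Z)^\times$ one attaches the congruence subgroup
\[
\Gamma_\Delta(N)=\left\{\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\Gamma_0(N):\ a\bmod N\in\Delta\right\}
\]
and the modular curve $X_\Delta(N)/\Q$, which is the quotient of $X_1(N)$ by the diamond operators $\dia a$ with $a\in\Delta$. The curve is called intermediate when both inclusions are strict. Throughout the paper,
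\[
n=[(\Z/N\Z)^\times:\Delta]
\]
is the degree of the projection $u:X_\Delta(N)\to X_0(N)$.

The curves with infinitely many quartic points were found by Jeon, Kim, and Park \cite{JKP} in the family $X_1(N)$, and by Hwang and Jeon \cite{HJ} and Derickx and Orli\'c \cite{DO24} in the family $X_0(N)$. For intermediate curves, the case $d=2$ is due to Jeon, Kim, and Schweizer \cite{JKS} and the case $d=3$ to Dalal \cite{Dalal}. The case $d=4$ is the following theorem, of which we give a new proof.

\begin{thm}[Derickx, Orli\'c: {\cite[Theorem 1.6]{DO25}}]\label{main}
An intermediate modular curve $X_\Delta(N)$ has infinitely many quartic points over $\Q$ exactly in the following cases:
\begin{enumerate}[(1)]
\item $N\in\{13,15,16,17,19,20,21,24,25,26,27,28,30,32,36\}$;
\item $n=2$ and $N\in\{29,33,34,35,37,39,40,41,45,48,50,53,55,61,64,65,75,89,101\}$;
\item $n=3$ and $N\in\{35,37,39,49\}$.
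\end{enumerate}
\end{thm}

In (2) and (3) the pair $(N,n)$ determines $\Delta$, except that there are three groups for each of $N=40,48,65$. These are the $29$ groups tabulated in \cite{DO25}, where the group of order $16$ at level $64$ should be read as $\langle-1,9\rangle$.

Most of the work in \cite{DO25} goes into excluding degree $4$ maps to elliptic curves $E$ of positive rank. The levels are first restricted using \cite{HJ,DO24}. The possible degrees are then computed with the degree pairing, separately for $E$ of conductor $N$ and of smaller conductor, from tables of modular degrees and machine computations of Shimura subgroups. The degree pairing has since been developed further by Jeon and Kwon \cite{JKw} and by Derickx, Jeon, Kwon, and Orli\'c \cite{DJKO}. We replace this whole part of the argument by one statement, valid at every level.

\begin{prop}[Special case of Proposition \ref{descent}]
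A nonconstant morphism over $\Q$ from $X_\Delta(N)$ to an elliptic curve of positive rank factors through $X_0(N)$ and has degree at least $2n$.
\end{prop}

The reason is that $L(E,1)=0$ forces the cusps $0$ and $\infty$ to have the same image in $E$. The first cusp is rational, while the Galois conjugates of the second fill out a fibre of $u$.

The ingredients of this argument are classical. The link between $L(E,1)$ and the path from $0$ to $\infty$ goes back to Birch and Manin \cite{Manin} and underlies Mazur's winding element \cite{Mazur}. For the Galois action on cusps and the comparison of parametrizations by $X_0(N)$ and $X_1(N)$, see Stevens \cite{St82,St89}. The closest earlier result we know is in \cite[Section 4.2]{DO25}: a strong Weil curve of odd analytic rank meets the Shimura subgroup only in $2$-torsion, and, by computation, trivially if its conductor is at most $800$.

From \cite{DO25} we keep the overall plan and four outside results: the gonality classification, the theorems of Kadets--Vogt and of Bars, and a list of Jacobians of rank $0$. The first and last of these were proved with computer assistance, and we do not reprove them. We also use the theorem of Kolyvagin and Kato, on which that list of Jacobians already rests. Our own arguments need no machine computation, no result of \cite{DO25}, and none of the classifications in \cite{HJ,DO24,JKS,Dalal}.

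The sections are arranged as follows.
\begin{itemize}
\item Section \ref{prelim} states the results we quote.
\item Section \ref{infinite} produces quartic points on the curves in Theorem \ref{main}.
\item Section \ref{tetra} proves the factorization through $X_0(N)$.
\item Section \ref{small} treats the curves of genus at most $7$.
\item Section \ref{final} assembles the proof of Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}\label{prelim}

Curves and morphisms are defined over $\Q$, and rank means Mordell--Weil rank over $\Q$. We begin with the gonality classification, written in terms of the index $n$.

\begin{thm}[\cite{IM,JK,DN}, {\cite[Theorems 1.1 and 1.3]{Orlic}}]\label{gonality}
The intermediate curves of $\Q$-gonality at most $4$ are the following.
\begin{enumerate}[(1)]
\item Gonality at most $2$: the curves with $N\in\{13,15,16,17,19,20,21,27\}$, those with $(N,n)=(25,2),(32,2)$, and $X_{\{\pm1,\pm11\}}(24)$.
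\item Gonality $3$: the other two curves of level $24$ and those with $(N,n)=(36,2),(49,3)$, all of genus $3$; and the curves of genus $4$ with
\[(N,n)=(26,2),(26,3),(28,2),(28,3),(29,2),(37,2),(37,3),(50,2).\]
None of these is hyperelliptic.
\item Gonality $4$: the curves with $n=2$ and $N\in\{30,33,34,35,39,40,41,45,48,55,64,75\}$, and those with $(N,n)=(25,5),(32,4),(35,3),(36,3),(39,3)$.
\end{enumerate}
\end{thm}

For $N=25,26,28,30,32,36$ the group $(\Z/N\Z)^\times/\{\pm1\}$ is cyclic of order $10,6,6,4,8,6$ respectively, so every intermediate curve of these levels occurs above. Thus Theorem \ref{main} lists the curves with $\gon\leq4$, together with the seven curves satisfying
\begin{equation}\label{seven}
n=2,\qquad N\in\{53,61,65,89,101\}.
\end{equation}

\begin{thm}[Bars: {\cite[Theorem 4.3]{Bars}}]\label{bars}
The curves $X_0(N)$ with $\gon X_0(N)>2$ and infinitely many quadratic points are those with
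$N\in\{43,53,61,65,79,83,89,101,131\}$.
\end{thm}

\begin{thm}[Kolyvagin \cite{Kol}, Kato {\cite[Corollary 14.3]{Kato}}]\label{kolyvagin}
If an elliptic curve $E/\Q$ has positive rank, then $L(E,1)=0$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1(2)]{DEHMZ}}]\label{rankzero}
The group $J_1(N)(\Q)$ is finite for $N\leq50$ with $N\neq37,43$, and for $N=54,64,81$.
\end{thm}

Write $d(C)$ for the least $d$ such that $C$ has infinitely many points of degree $d$.

\begin{thm}[Kadets, Vogt: {\cite[Theorems 1.2(1) and 1.3]{KV}}]\label{kv}
Let $C/\Q$ be a curve of genus $g$.
\begin{enumerate}[(1)]
\item If $d(C)=2$, then $C$ is a double cover of $\PP^1$ or of an elliptic curve of positive rank.
\item If $d(C)=2,3,4$ and $g>2,4,7$ respectively, then there is a morphism of curves $\phi:C\to Y$ with $\deg\phi\geq2$ and $d(C)=d(Y)\deg\phi$.
\end{enumerate}
\end{thm}

The next consequence is essentially \cite[Corollary 5.2]{DO24}.

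\begin{cor}\label{kvcor}
A curve $C$ of genus at least $8$ with infinitely many quartic points has a nonconstant morphism of degree at most $4$ to $\PP^1$ or to an elliptic curve of positive rank.
\end{cor}

\begin{proof}
Faltings' theorem gives $2\leq d(C)\leq4$, so part (2) provides $\phi:C\to Y$. If $d(Y)=1$, then $\phi$ is the required map. Otherwise $d(Y)=\deg\phi=2$, and we compose $\phi$ with the double cover that part (1) gives for $Y$.
\end{proof}

Finally, we recall the fields of definition of two sets of cusps; see \cite[Section 9.3]{DI} or \cite[Section 1.3]{St82}. We use the model of $X_1(N)$ that classifies elliptic curves with a point of order $N$, uniformized by $\tau\mapsto(\C/(\Z+\tau\Z),1/N)$. The diamond operators are defined over $\Q$, and $u$ is the quotient by their group $G=(\Z/N\Z)^\times/\Delta$.

\begin{lem}\label{cusps}
On $X_\Delta(N)$, the cusps $\dia a0$ for $a\in G$ are $n$ distinct rational points. The cusps $\dia a\infty$ are all Galois conjugate to $\infty$.
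\end{lem}

\begin{proof}
Near $0$ the uniformization gives the Tate curve $\Gm/q^{N\Z}$ with the point $q$, where $q=e^{-2\pi i/(N\tau)}$. So $\dia a0$ is the N\'eron $N$-gon with the rational point $(1,a)\in\Gm\times\Z/N\Z$. Automorphisms of the $N$-gon act on $\Z/N\Z$ by $\pm1$, so different $a\in G$ give different cusps.

Near $\infty$ we get $\Gm/q^\Z$ with the point $\zeta_N=e^{2\pi i/N}$, where now $q=e^{2\pi i\tau}$. So $\dia a\infty$ is the N\'eron $1$-gon with the point $\zeta_N^a$, and the primitive $N$-th roots of unity are Galois conjugate.
\end{proof}

\section{Curves with infinitely many quartic points}\label{infinite}

In this section $X=X_\Delta(N)$ is an intermediate curve. We treat first the curves of small gonality and then the seven curves \eqref{seven}.

\begin{prop}\label{lowgon}
If $\gon X\leq4$, then $X$ has infinitely many quartic points.
\end{prop}

\begin{proof}
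By Hilbert's irreducibility theorem it suffices to find a function of degree $4$ in $\Q(X)$. If the gonality is $1$, $2$ or $4$, take a power of a function of least degree. There remain the curves of Theorem \ref{gonality}(2).

In genus $3$, the canonical model is a plane quartic, and we project from a rational point of $\PP^2$ that is not on it. In genus $4$ we have $N\in\{26,28,29,37,50\}$, so $X_0(N)$ has genus $2$. If $n=2$, we compose $u$ with the hyperelliptic map of $X_0(N)$.

Suppose that the genus is $4$ and $n=3$. Let $\sigma$ generate $G$, let $P$ be the cusp $0$, and let $K$ be a rational canonical divisor. Since $X$ is not hyperelliptic, $|K-P-\sigma P|$ is a pencil of degree $4$. It is defined over $\Q$, so we only have to show that it has no base point.

If $R$ were a base point, then $D=P+\sigma P+R$ would have $\ell(D)=\ell(K-D)=2$ by Riemann--Roch. The pencil $|D|$ has no base points because $X$ is not hyperelliptic. A non-hyperelliptic curve of genus $4$ has at most two pencils of degree $3$ \cite[Example IV.5.5.2]{Har}, so $\sigma$, being of order $3$, preserves $|D|$. The members $D$ and $\sigma D$ both contain $\sigma P$ and are therefore equal. Hence $D=P+\sigma P+\sigma^2P$.

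Choose a basis $1,x$ of $L(D)$ over $\Q$. Then $x\circ\sigma=\alpha x+\beta$ with $\alpha,\beta\in\Q$, and $\sigma^3=1$ forces $\alpha=1$ and $\beta=0$. So $x$, which has degree $3$, descends to a function of degree $1$ on $X_0(N)$. This is impossible in genus $2$.
\end{proof}

For the remaining curves we pull back quadratic points, as is done in \cite{DO25}.

\begin{prop}\label{double}
The curves \eqref{seven} have infinitely many quartic points.
\end{prop}

\begin{proof}
Such a curve $X$ has $\gon X>4$, so it has genus at least $2$ and is not a double cover of $\PP^1$ or of an elliptic curve. By Faltings' theorem and Theorem \ref{kv}(1), only finitely many of its points have degree at most $2$. On the other hand, $X_0(N)$ has infinitely many quadratic points by Theorem \ref{bars}, and a point of $X$ above one of them has degree $2$ or $4$.
\end{proof}

\section{Positive rank tetraelliptic curves}\label{tetra}

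We now come to the main step. Nothing is assumed about the conductor of $E$ or its position in its isogeny class.

\begin{prop}\label{descent}
Let $\{\pm1\}\subseteq\Delta\subseteq(\Z/N\Z)^\times$, and let $E/\Q$ be an elliptic curve with $L(E,1)=0$. Every nonconstant morphism $f:X_\Delta(N)\to E$ over $\Q$ has the form $f=f_0\circ u$, where $f_0:X_0(N)\to E$ is defined over $\Q$ and $\deg f_0\geq2$.
\end{prop}

\begin{proof}
Write $E(\C)=\C/\Lambda$ and $\omega=f^*dz$. Let $h\in S_2(\Gamma_0(M))$ be the newform of $E$. The degeneracy maps give a $\Q$-isogeny from $J_1(N)$ to a product of $\Q$-simple abelian varieties attached to the newforms of level dividing $N$ \cite[Proposition 2.3 and Corollary 4.2]{Ribet}. By the Eichler--Shimura relation and multiplicity one, only the factors attached to $h$ have a nonzero homomorphism to $E$ over $\Q$. Applying this to $X_1(N)\to X_\Delta(N)\to E$, we find that $M\mid N$ and
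\begin{equation}\label{oldforms}
\omega=\sum_{m\mid N/M}c_m\,h(m\tau)\,d\tau,\qquad c_m\in\C.
\end{equation}

For every $m$ we have
\[
\int_0^{i\infty}h(m\tau)\,d\tau=\frac1m\int_0^{i\infty}h(\tau)\,d\tau=\frac{i}{2\pi m}L(E,1)=0.
\]
Since $f(\infty)-f(0)$ is the class of $\int_0^{i\infty}\omega$ modulo $\Lambda$, it follows that $f(\infty)=f(0)$. The cusp $0$ is rational, so $f(\infty)\in E(\Q)$. As $f$ is defined over $\Q$, it takes this same value at every Galois conjugate of $\infty$. By Lemma \ref{cusps},
\begin{equation}\label{fibre}
f(\dia a\infty)=f(\infty)\quad\text{for all }a\in G.
\end{equation}

The forms $h(m\tau)$ in \eqref{oldforms} lie in $S_2(\Gamma_0(N))$, so $\dia a^*\omega=\omega$. The map $f\circ\dia a-f$ therefore has zero differential and is constant, and \eqref{fibre} shows that the constant is $0$. Thus $f$ is $G$-invariant and descends to a morphism $f_0$ on $X_\Delta(N)/G=X_0(N)$. Finally, $f_0$ identifies the cusps $0$ and $\infty$ of $X_0(N)$, which are distinct because $N\geq M>1$. Hence $\deg f_0\geq2$.
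\end{proof}

\begin{cor}\label{tetracor}
Let $X=X_\Delta(N)$ be an intermediate curve with $\gon X>4$. If there is a nonconstant morphism $f$ of degree at most $4$ from $X$ to an elliptic curve of positive rank, then $X$ is one of the curves \eqref{seven}.
\end{cor}

\begin{proof}
By Theorem \ref{kolyvagin} and Proposition \ref{descent} we have $4\geq\deg f=n\deg f_0$, with both factors at least $2$. So $n=\deg f_0=2$. Then $\gon X>4$ implies $\gon X_0(N)>2$. In particular $X_0(N)$ has genus at least $2$ and finitely many rational points, so the fibres of $f_0$ over rational points contain infinitely many quadratic points. Hence $N$ is one of the nine levels in Theorem \ref{bars}. The levels $43,79,83,131$ are primes congruent to $3$ modulo $4$, for which $n$ divides the odd number $(N-1)/2$. The other five levels are those in \eqref{seven}.
\end{proof}

\begin{remark}
Let $E\subseteq J_0(N)$ be a strong Weil curve of conductor $N$ with $L(E,1)=0$, and let $E_1\subseteq J_1(N)$ be the optimal curve for $X_1(N)$ in its isogeny class. Proposition \ref{descent}, applied to $X_1(N)\to E_1$ and dualized, factors the inclusion of $E_1$ as $E_1\to E\to J_1(N)$. So $E$ has trivial intersection with the Shimura subgroup $\ker(J_0(N)\to J_1(N))$. This removes the bound $N\leq800$ from the result of \cite{DO25} quoted in the introduction.
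\end{remark}

\section{Curves of small genus}\label{small}

Corollary \ref{kvcor} says nothing in genus at most $7$. The proof in \cite{DO25} takes all curves outside Theorem \ref{main} to have genus at least $8$, but the two intermediate curves of level $31$ have genus $6$. The next proposition covers every such exception.

\begin{prop}\label{smallgenus}
Let $X=X_\Delta(N)$ be an intermediate curve of genus at most $7$ that is not listed in Theorem \ref{main}. Then the Jacobian of $X$ has finitely many rational points.
\end{prop}

\begin{proof}
Let $g_0$ be the genus of $X_0(N)$. The Riemann--Hurwitz formula gives
\begin{equation}\label{hurwitz}
n(g_0-1)\leq6,
\end{equation}
with strict inequality if $u$ is ramified. Hence $g_0\leq4$, which happens only for $N\leq50$ and $N\in\{53,54,61,64,81\}$ (see \cite{Ogg,HaSh}). The Jacobian of $X$ is an isogeny factor of $J_1(N)$. By Theorem \ref{rankzero}, it therefore remains to exclude $N=37,43,53,61$, where $g_0=2,3,4,4$ respectively.

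At these levels $n$ divides $(N-1)/2$. The only pairs $(N,n)$ that satisfy \eqref{hurwitz} and are not listed in Theorem \ref{main} are $(37,6)$ and $(43,3)$. Both give equality, so $u$ would have to be unramified. However, the matrices
\[
\begin{bmatrix}6&-1\\37&-6\end{bmatrix}\in\Gamma_0(37),\qquad
\begin{bmatrix}6&-1\\43&-7\end{bmatrix}\in\Gamma_0(43)
\]
are elliptic, so each induces an element of $G$ with a fixed point on $X$. This element is nontrivial because $6\notin\Delta$. Indeed, modulo $37$ the order of $6$ is $4$ and $\#\Delta=6$, while modulo $43$ the order of $6$ is $3$ and $\#\Delta=14$. Thus $u$ is ramified, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gonality}, each listed curve has $\Q$-gonality at most $4$ or is one of the curves \eqref{seven}. Propositions \ref{lowgon} and \ref{double} show that it has infinitely many quartic points.

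Now let $X$ be an intermediate curve that is not listed, so that $\gon X>4$, and suppose that it has infinitely many quartic points.

If the genus of $X$ is at most $7$, then $X$ has only finitely many rational divisor classes of degree $4$ by Proposition \ref{smallgenus}. Two distinct quartic points, viewed as rational divisors, are then linearly equivalent. This gives a function of degree $4$ in $\Q(X)$, contrary to $\gon X>4$.

If the genus is at least $8$, then Corollary \ref{kvcor} and $\gon X>4$ give a nonconstant morphism of degree at most $4$ to an elliptic curve of positive rank. By Corollary \ref{tetracor}, $X$ is one of the curves \eqref{seven}. These are all listed, which is again a contradiction.
\end{proof}

\end{document}
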